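\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{ques}[proposition]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{\mathcal C}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Rem}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cost}{\operatorname{Cost}}

\begin{document}
\title{\bf Boundary null controllability of degenerate parabolic equations\\ in general domains: the sharp threshold}
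\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider parabolic equations in a smooth bounded domain of $\R^N$ whose diffusion vanishes like $d^\alpha$ in the normal direction and like $d^\beta$ in the tangential ones, $d$ being the distance to the boundary. If $\alpha+\beta<2$, we prove null controllability in any time from any open piece of the degenerate boundary, or of the domain, with cost $\exp(CT^{-(2-\alpha+\beta)/(2-\alpha-\beta)})$. No product structure, convexity or analyticity is needed, and the lower order terms may depend on time. Both the threshold and the exponent are optimal as soon as the data are analytic near one uncontrolled boundary point. From the whole boundary, $\alpha<2$ suffices. In particular, for $\dv(d^\alpha\nabla u)$ and $d^\alpha\Delta u$ the threshold for localized controls is $\alpha=1$, and not the one-dimensional value $\alpha=2$.
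\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{System under study}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$. Set $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. We study
\begin{equation}\label{sys}
\begin{cases}
\pa_tu=\A u+B\cdot\nabla u+Vu+\mathbf 1_\omega h&\text{in }Q,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\qquad \A u=\frac1m\dv(mD\nabla u).
\end{equation}
The density $m(z)>0$ and the symmetric positive definite matrix $D(z)$ are smooth in $\Omega$. To describe their degeneracy, we identify a neighbourhood of $\Gamma$ in $\overline\Omega$ with $[0,x_0]\times\Gamma\ni(x,y)$ through a smooth diffeomorphism that is the identity on $\Gamma=\{x=0\}$. We assume that in this collar
\begin{equation}\label{struct}
D\nabla u\cdot\nabla u=x^\alpha a\,|\pa_xu|^2+x^\beta G(d_yu,d_yu),\qquad d\mu:=m\,dz=x^{p-\alpha}J\,dx\,dS(y).
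\end{equation}
Here $0\le\alpha<2$, $\beta\ge0$ and $p\in\R$. The functions $a(x,y)$, $J(x,y)$ and the quadratic form $G(x,y)$ are smooth and positive up to $x=0$. The lower order terms depend on $(t,z)$, the field $B$ is locally Lipschitz in $z$, and
\begin{equation}\label{lot}
\|V\|_{L^\infty(Q)}+\|D^{-1/2}B\|_{L^\infty(Q)}+\|m^{-1}\dv(mB)\|_{L^\infty(Q)}\le K.
\end{equation}
The inward flux is $\Theta u=x^pJa\,\pa_xu$, and the boundary condition on $\Sigma$ is
\begin{equation}\label{bc}
u=\mathbf 1_{\Gamma_0}q\quad\text{if }p<1,\qquad\qquad -\Theta u=\mathbf 1_{\Gamma_0}q\quad\text{if }p\ge1.
\end{equation}
The sets $\Gamma_0\subset\Gamma$ and $\omega\subset\Omega$ are open and nonempty.

Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and vanish exactly to first order on $\Gamma$. The main examples are the following.
\begin{itemize}
\item $\A=\dv(\varrho^\alpha D_0\nabla\,\cdot\,)$, with $D_0$ smooth and positive definite on $\overline\Omega$. In normal coordinates for the metric $D_0^{-1}$, \eqref{struct} holds with $\beta=p=\alpha$.
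\item $\A=\varrho^\alpha\Delta$. Here $m=\varrho^{-\alpha}$, $\beta=\alpha$ and $p=0$.
\item Operators in divergence form that degenerate in the normal direction only: $\beta=0$, $p=\alpha$.
\end{itemize}
In these examples \eqref{lot} allows any bounded $V$ and any Lipschitz field $B$ vanishing on $\Gamma$.

\begin{definition}
System \eqref{sys}, \eqref{bc} is null controllable from $\Gamma_0$ at time $T$ if, for $h=0$ and every $u_0\in L^2(\Omega,\mu)$, some $q\in H^1_0((0,T)\times\Gamma_0)$ gives $u(T)=0$. The least $C$ for which one can always ensure $\|q\|_{H^1}\le C\|u_0\|_{L^2(\mu)}$ is denoted by $\Cost(\Gamma_0,T)$. It is $+\infty$ if null controllability fails. Null controllability from $\omega$ and $\Cost(\omega,T)$ are defined likewise, with $q=0$ and $h\in L^2(0,T;L^2(\omega,\mu))$.
\end{definition}

\subsection{State of the art}
Earlier work on this problem falls into four groups.
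\begin{itemize}
\item \emph{One dimension.} The equation $\pa_tu=\pa_x(x^\alpha\pa_xu)$ is null controllable for $\alpha<2$ \cite{CMV08}, also when the control acts at the degenerate point \cite{Gue14,GL24}.
\item \emph{Normal degeneracy.} Distributed controls are treated in smooth planar domains in \cite{CMV16} and in the square in \cite{AAF19}. The related heat equation with an inverse square boundary potential is null controllable from the interior \cite{BZ16}. For a range of coupling constants it is null controllable from the whole boundary of a convex domain \cite{ESV}, and approximately controllable from a small part of the boundary \cite{SV}.
\item \emph{Grushin operators.} For $\pa_x^2+|x|^{2\gamma}\pa_y^2$ with distributed controls, Beauchard, Cannarsa and Guglielmi \cite{BCG14} discovered that $\gamma=1$ is critical. Vanlaere \cite{Van26} adds an inverse square potential on cylinders, and the exponent $(1+\gamma)/(1-\gamma)$ appears in his upper bound for the cost. Both papers separate variables. For the critical case see \cite{Koe17} and, on almost-Riemannian surfaces, \cite{BHT26}.
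\item \emph{Degeneracy in all directions.} For $\dv(x_2^\alpha\nabla u)$ in a square with distributed controls, Yang, Gu and Zhou \cite{YGZ26} prove null controllability if $\alpha<1$. With Shokor \cite{YGSZ26}, they show that it fails if $\alpha>1$, and in small time if $\alpha=1$. These proofs also separate variables.
\end{itemize}

Our starting point is the paper of Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT24}. They obtain null controllability from a piece of the degenerate boundary for $D=\operatorname{diag}(x_1^{\alpha_1},\dots,x_N^{\alpha_N})$ in a cube, and a Kalman condition for systems. They follow \cite{BBGO14} in combining the moment method with the Lebeau--Robbiano strategy \cite{LR95}, which requires a product domain and an operator that splits. Among the questions they leave open are general smooth domains, and equations in non-divergence form $\pa_tu=A\Delta u+B\cdot\nabla u$ with $A$ vanishing on the boundary. We address both. We know of no earlier result of null controllability from a piece of the degenerate boundary of a general domain for the examples above.

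\subsection{Statement of the main results}
When $\alpha+\beta<2$, we set
\[
k_*=\frac{2-\alpha+\beta}{2-\alpha-\beta}.
\]

\begin{theorem}\label{main}
Assume \eqref{struct} and \eqref{lot}.
\begin{enumerate}
\item Let $\alpha+\beta<2$, and let $E$ be any nonempty open subset of $\Gamma$ or of $\Omega$. Then the system is null controllable from $E$ at every time $T>0$, and $\Cost(E,T)\le C\exp(CT^{-k_*})$.
\item For all $\alpha<2$ and $\beta\ge0$, the system is null controllable from $\Gamma$ at every time $T>0$, and $\Cost(\Gamma,T)\le C\exp(C/T)$.
\end{enumerate}
The constant $C$ is independent of $T$, and depends on $B$ and $V$ only through $K$.
\end{theorem}

We say that the data are \emph{analytic at $y_0\in\Gamma$} if, in some chart of $\Gamma$, the coefficients $a$, $G$ and the density of $J\,dS$ are real analytic in $(x,y)$ near $(0,y_0)$.

\begin{theorem}\label{neg}
Let $B=0$ and $V=0$, and let $E$ be a nonempty open subset of $\Gamma$ or of $\Omega$. Assume that the data are analytic at some $y_0\in\Gamma\setminus\overline E$. Then there are $c,T_0>0$ such that:
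\begin{enumerate}
\item if $\alpha+\beta<2$, then $\Cost(E,T)\ge c\exp(cT^{-k_*})$ for $T<T_0$;
\item if $\alpha+\beta=2$, the system is not null controllable from $E$ at any time $T<T_0$;
\item if $\alpha+\beta>2$, the system is not null controllable from $E$ at any time.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Gamma$ and $\varrho$ be analytic, $0\le\alpha<2$ and $\overline{\Gamma_0}\ne\Gamma$. Each of the equations
\[
\pa_tu=\dv(\varrho^\alpha\nabla u),\qquad\qquad \pa_tu=\varrho^\alpha\Delta u
\]
is null controllable from $\Gamma_0$ at all positive times if and only if $\alpha<1$. In that case $\log\Cost(\Gamma_0,T)\asymp T^{-1/(1-\alpha)}$ as $T\to0$.
\end{corollary}

\begin{remark}
Let us specify the scope of these statements.
\begin{itemize}
\item The obstruction in Theorem \ref{neg} is local: $E$ may be all of $\Omega$ except a small neighbourhood of $y_0$.
\item Analyticity plays no role in Theorem \ref{main}. We do not know whether it can be removed from Theorem \ref{neg}; Proposition \ref{count} is a partial result.
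\item Domains with corners and coupled systems, which appear in \cite{HMT24}, are not treated here.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{main}}
In terms of an intrinsic distance $r$ to $\Gamma$, the operator resembles $\pa_r^2+\frac cr\pa_r+r^{2\gamma}\Delta_y$, with $\gamma=\beta/(2-\alpha)$. We use Carleman estimates only for functions supported away from $\Gamma$, and treat the remaining boundary layers by other means.
\begin{itemize}
\item Near $\Gamma_0$, a solution vanishes to any prescribed order, up to an error controlled by the observation. We prove this by a compactness iteration in the spirit of \cite{AL87}. A singular Carleman weight then carries the information into $\Omega$. A similar passage from zero Cauchy data to vanishing of infinite order is used for an elliptic problem in \cite{Rul15}.
\item The information crosses $\Omega$ by the classical method of \cite{FI96}.
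\item It returns to the whole of $\Gamma$ with a weight of size $\tau r^{1+\gamma}$, whose convexity is adapted to the large parameter $\tau$. This works down to $r\approx\tau^{-1/(1+\gamma)}$. The layer that is left dissipates at the rate $\tau^{2/(1+\gamma)}$, while localizing in time costs $\tau/T$. Comparing these two quantities gives the condition $\gamma<1$ and the exponent $k_*$.
\item The telescoping argument of Miller \cite{Mil10} concludes the proof.
\end{itemize}

\subsection{Paper organization}
Section \ref{s:wp} defines the solutions and the observation. Section \ref{s:layer} treats the layer near $\Gamma_0$. Theorems \ref{main} and \ref{neg} are proved in Sections \ref{s:pos} and \ref{s:neg}. Section \ref{s:further} contains a semilinear result, further obstructions and open problems. Two computations are left to the appendix.

\section{Functional framework and well-posedness}\label{s:wp}
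We set
\[
\kappa=1-\frac\alpha2,\qquad \gamma=\frac{\beta}{2\kappa},\qquad \nu=\frac{|1-p|}{2\kappa},\qquad s=\max\{\nu-\tfrac12,0\},\qquad P=\pa_t-\A.
\]
Thus $\alpha+\beta<2$ means $\gamma<1$, and $k_*=(1+\gamma)/(1-\gamma)$.

\emph{From now on, gradients, Hessians, scalar products and lengths refer to the Riemannian metric $g=D^{-1}$.} We write $\|\cdot\|$ for the norm of $L^2(\Omega)=L^2(\Omega,\mu)$. For $Z\subset Q$, we write $\|\cdot\|_Z$ for the norm of $L^2(Z,dt\,d\mu)$. Let $r$ be a smooth positive function on $\Omega$ such that
\[
r=\kappa^{-1}a(0,y)^{-1/2}x^\kappa\quad\text{near }\Gamma.
\]

\begin{lemma}\label{geom}
Let $\psi=\psi(y)\in C^\infty(\Gamma)$. Near $\Gamma$,
\begin{gather*}
|\nabla r|^2=1+O(r),\qquad \nabla^2r=-\frac\gamma r\,(g-dr\otimes dr)+O(1),\qquad r|\A r|+r^2|\nabla\A r|\le C,\\
|\nabla\psi|\le C,\qquad \nabla r\cdot\nabla\psi=O(r),\qquad \nabla^2\psi=O(1+\gamma r^{\gamma-1}),\qquad r|\A\psi|+r^2|\nabla\A\psi|\le C.
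\end{gather*}
\end{lemma}
The proof is in Appendix \ref{a:geom}. By the chain rule it follows that
\begin{equation}\label{chain}
|\nabla\A f(r)|\le C\big(|f'''|+r^{-1}|f''|+r^{-2}|f'|\big).
\end{equation}

Let $\mathcal V$ be the closure of $C_c^\infty(\Omega)$ for the norm $(\|v\|^2+\|\nabla v\|^2)^{1/2}$, and let $\mathcal W=L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$.

\begin{lemma}\label{hardy}
If $\rho$ is small and $v\in\mathcal V$ is supported in $\{r\le\rho\}$, then
\[
\nu\|v/r\|\le(1+C\rho)\|\nabla v\|,\qquad \|v\|\le\rho^{1/2}\|r^{-1/2}v\|\le C\rho\|\nabla v\|.
\]
\end{lemma}
\begin{proof}
We may take $v\in C_c^\infty(\Omega)$. On each fibre $\{y=\text{const}\}$ we have Hardy's inequality $(l-1)^2\int x^{l-2}v^2\,dx\le4\int x^l|\pa_xv|^2\,dx$, and $a$, $J$ vary by $O(\rho)$. Since $r^{-2}d\mu=\kappa^2a(0,y)Jx^{p-2}\,dx\,dS$, the choice $l=p$ gives the first bound. For the second, take $l\in[p,p+\kappa]\setminus\{1\}$. On the support of $v$ we have $x\le X$ with $X^\kappa=C\rho$, so that $x^{p+\kappa-2}\le X^{p+\kappa-l}x^{l-2}$ and $x^l\le X^{l-p}x^p$.
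\end{proof}

If $v\in\mathcal W$, $Pv\in L^2(Q)$, and $\phi$, $\pa_t\phi$, $|\nabla\phi|$ are bounded, then testing with $\phi^2v$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\|\phi v\|^2+\|\nabla(\phi v)\|^2=\int_\Omega\Big((|\nabla\phi|^2+\phi\,\pa_t\phi)v^2+\phi^2v\,Pv\Big)d\mu.
\end{equation}

\begin{lemma}\label{weighted}
Let $\chi,\tilde\chi\in C^\infty(\overline Q;[0,1])$, with $\tilde\chi=1$ near $\supp\chi$. If $v\in\mathcal W$ and $|Pv|\le K(|v|+|\nabla v|)+|F|$ with $F\in L^2(Q)$, then
\[
\|r^{-s}\chi(|v|+|\nabla v|)\|_Q\le C\big(\|\tilde\chi v\|_Q+\|r^{-s}\tilde\chi F\|_Q+\|r^{-s}(\tilde\chi v)(0)\|\big).
\]
If the cutoffs do not depend on time, $C$ does not depend on $T$.
\end{lemma}
\begin{proof}
Let $0\le s'\le s$ and $\phi=\chi(r+\varepsilon)^{-s'}$, so that $|\nabla\phi|\le s'|\nabla r|\phi/r+|\nabla\chi|r^{-s'}$. Either $s'=0$ or $s'<\nu$. Hence Lemma \ref{hardy} and a partition of unity give, with $c>0$ independent of $\varepsilon$,
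\[
\|v\nabla\phi\|_Q^2\le(1-c)\|\nabla(\phi v)\|_Q^2+C\|r^{-s'}v\|^2_{\supp\chi}.
\]
Moreover $\phi|Pv|\le K(|\phi v|+|\nabla(\phi v)|+|v\nabla\phi|)+\phi|F|$. Integrating \eqref{energy} and using Young's inequality, we get
\[
\|\nabla(\phi v)\|_Q\le C\big(\|r^{-s'}v\|_{\supp\chi}+\|\phi F\|_Q+\|(\phi v)(0)\|\big).
\]
The same bound follows for $\|\phi\nabla v\|_Q$ and, if $\nu>0$, for $\|\phi v/r\|_Q$. Let $\varepsilon\to0$. We start from $s'=0$ and reach $s'=s$ in finitely many steps of length at most one, shrinking the cutoff at each step.
\end{proof}

For an open set $O\subset\Sigma$, let $H^{-1}(O)$ be the dual of $H^1_0(O)$, the latter carrying the full $H^1$ norm in $(t,y)$. The next lemma defines the observation $\Tr v$.

\begin{lemma}\label{trace}
Fix $0<x_1\le x_0$. Let $v\in\mathcal W$ satisfy $\mathcal N:=\|r^{-s}(|v|+|\nabla v|+|Pv|)\|_{O\times(0,x_1)}<\infty$. There is $\Tr v\in H^{-1}(O)$, of norm at most $C\mathcal N$, such that for $x<x_1$
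\begin{align*}
\|v(x)\|_{H^{-1}(O)}&\le C\mathcal Nx^{1-p},&\|\Theta v(x)-\Tr v\|_{H^{-1}(O)}&\le C\mathcal Nx^{\kappa/2}&&\text{if }p<1,\\
\|v(x)-\Tr v\|_{H^{-1}(O)}&\le C\mathcal Nx^{\kappa/2},&\|\Theta v(x)\|_{H^{-1}(O)}&\le C\mathcal Nx^{p-1+\kappa/2}&&\text{if }p\ge1.
\end{align*}
The constant $C$ is independent of $O$ and $T$.
\end{lemma}
\begin{proof}
In the collar,
\[
\pa_x\Theta v=x^{p-\alpha}\big[J(\pa_tv-Pv)-x^\beta\dv_y(JG\,d_yv)\big].
\]
For fixed $x$, the $H^{-1}(O)$ norm of the bracket is at most $C$ times the $L^2(O)$ norm of $|v|+|\nabla v|+|Pv|$. By the Cauchy--Schwarz inequality and $s\ge\nu-\frac12$,
\[
\int_0^x\|\pa_x\Theta v\|_{H^{-1}(O)}\le C\mathcal Nx^{\kappa(s+1)+(p-1)/2}\le C\mathcal Nx^{(p-1)_++\kappa/2}.
\]
So $\Theta v$ has a limit at $x=0$. If $p\ge1$ this limit is zero, because $\int_0^{x_1}x^{-p}\|\Theta v\|_{L^2(O)}^2\,dx<\infty$. If $p<1$, the density of $C_c^\infty(\Omega)$ in $\mathcal V$ gives $\|v(x)\|_{L^2(O)}\le C\mathcal Nx^{(1-p)/2}$, so $v(x)\to0$. In both cases the estimate for $v$ follows by integrating $\pa_xv=x^{-p}(Ja)^{-1}\Theta v$. Averaging over $x\in(x_1/2,x_1)$ bounds $\Tr v$.
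\end{proof}

Lemmas \ref{hardy}--\ref{trace} are local. In a chart of the collar, their constants depend on $a$, $J$, $G$ only through $C^1$ bounds and lower bounds.

The adjoint system is
\begin{equation}\label{adj}
-\pa_t\sigma=\A\sigma-B\cdot\nabla\sigma+\big(V-m^{-1}\dv(mB)\big)\sigma+F,\qquad\sigma(T)=\sigma_T.
\end{equation}
By Lions' theorem it has a unique solution $\sigma\in\mathcal W$ for data in $L^2$. By Lemma \ref{weighted} with $\chi=1$ and Lemma \ref{trace}, applied after reversing time, the map $(F,\sigma_T)\mapsto\Tr\sigma$ is bounded from $r^sL^2(Q)\times r^sL^2(\Omega)$ to $H^{-1}(\Sigma)$. Green's formula leads to the following notion.

\begin{definition}[Solution by transposition]
A solution of \eqref{sys}, \eqref{bc} is a pair $(u,u(T))\in r^{-s}L^2(Q)\times r^{-s}L^2(\Omega)$ such that, for all $(F,\sigma_T)\in r^sL^2(Q)\times r^sL^2(\Omega)$,
\begin{equation}\label{transp}
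\int_\Omega u(T)\sigma_T\,d\mu+\iint_QuF\,d\mu\,dt=\int_\Omega u_0\sigma(0)\,d\mu+\iint_Q\mathbf 1_\omega h\sigma\,d\mu\,dt+\langle\Tr\sigma,q\rangle.
\end{equation}
\end{definition}

By the Riesz theorem the solution exists, is unique, and depends continuously on $(u_0,h,q)$. Taking $\sigma\in C_c^\infty([0,T]\times\Omega)$ shows that $u$ solves the equation in the sense of distributions, with values $u_0$ and $u(T)$ at the endpoints. For $q=0$ it is the usual solution in $\mathcal W$.

By the standard duality between null controllability and observability, $\Cost(\Gamma_0,T)$ and $\Cost(\omega,T)$ are the best constants in
\begin{equation}\label{obs}
\|\sigma(0)\|\le C\|\Tr\sigma\|_{H^{-1}((0,T)\times\Gamma_0)}\qquad\text{and}\qquad\|\sigma(0)\|\le C\|\sigma\|_{(0,T)\times\omega},
\end{equation}
where $F=0$ and $\sigma_T\in r^sL^2(\Omega)$.

We call $v\in\mathcal W$ a \emph{$K$-solution} if $|Pv|\le K(|v|+|\nabla v|)$. The function $v(t)=\sigma(T-t)$ is one when $F=0$. For $T\le1$, \eqref{energy} gives
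\begin{equation}\label{basic}
\|v(t_2)\|+\||v|+|\nabla v|\|_{(t_1,t_2)\times\Omega}\le C\|v(t_1)\|,\qquad 0\le t_1\le t_2\le T.
\end{equation}

\section{From the observation to a boundary layer}\label{s:layer}
In this section and the next, $0<T\le1$, $v$ is a $K$-solution, and
\[
M=\|v(0)\|,\qquad\Ob=\|\Tr v\|_{H^{-1}((0,T)\times\Gamma_0)}.
\]
Constants do not depend on $v$ or $T$.

Fix a finite atlas of $\Gamma$. Given $(t_0,y_0)\in\Sigma$ and a small $\delta>0$, we make the substitution
\begin{equation}\label{scale}
(t,x,y)\mapsto(t_0+\delta^2t,\ \delta^{1/\kappa}x,\ y_0+\delta^{1+\gamma}y).
\end{equation}
After dividing $\mu$ by a power of $\delta$, the operator $\delta^2\A$ again has the structure \eqref{struct}, with $a,J,G$ composed with \eqref{scale}. A $K$-solution becomes a function satisfying $|Pv|\le K\delta(|v|+|\nabla v|)$. In the new variables we consider the cells
\[
Z_R'=\{|t|<R,\ |y|<R\},\qquad Z_R=Z_R'\times\{0<x^\kappa<R\}.
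\]

\begin{lemma}\label{cell}
For every $\eta>0$ there are $\delta_\eta,C_\eta>0$ with the following property. If $\delta\le\delta_\eta$ and \eqref{scale} maps $Z_3$ into $Q$, then, in the new variables,
\[
\|v\|_{Z_1}\le\eta\|v\|_{Z_3}+C_\eta\|\Tr v\|_{H^{-1}(Z_2')}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1. Compactness.} Suppose not. Then there are $\delta_i\to0$ and rescaled solutions $v_i$ with
\[
\|v_i\|_{Z_3}=1,\qquad\|v_i\|_{Z_1}\ge\eta,\qquad\Tr v_i\to0\text{ in }H^{-1}(Z_2').
\]
Along a subsequence, the coefficients converge smoothly to constants $a_0,J_0,G_0$. By Lemma \ref{weighted}, $\|r^{-s}(|v_i|+|\nabla v_i|)\|_{Z_2}\le C$. Lemma \ref{hardy}, applied after a cutoff, gives $\|r^{-1/2}v_i\|_{Z_1}\le C$, so no mass concentrates at $x=0$. Away from $x=0$ the equations are uniformly parabolic. Hence a subsequence converges strongly in $L^2(Z_1)$ and in $L^2_{\rm loc}(Z_2)$. Its limit $v$ is nonzero in $Z_1$ and solves
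\begin{equation}\label{model}
\pa_tv=a_0x^{\alpha-p}\pa_x(x^p\pa_xv)+x^\beta G_0(\pa_y,\pa_y)v\quad\text{in }Z_2.
\end{equation}
The estimates of Lemma \ref{trace} are uniform in $i$ and pass to weak limits. Therefore both $v(x)$ and $x^p\pa_xv(x)$ tend to zero in $H^{-1}(Z_2')$ as $x\to0$, and $\|v(x)\|_{H^{-1}(Z_2')}\le Cx^{(1-p)_+}$.

\smallskip
\textbf{Step 2. Uniqueness for the limit.} We show that $v=0$ in $Z_1$. This is a Holmgren theorem of Fuchsian type, compare \cite{BG73}; here is a direct proof. For $\phi\in C_c^\infty(Z_2')$, integrating \eqref{model} twice gives
\[
\langle v(x),\phi\rangle=-\frac1{a_0}\int_0^xx_1^{-p}\int_0^{x_1}x_2^{p-\alpha}\big\langle v(x_2),\pa_t\phi+x_2^\beta G_0(\pa_y,\pa_y)\phi\big\rangle\,dx_2\,dx_1.
\]
The double integration with these weights multiplies $x^{(1-p)_++2\kappa j}$ by $x^{2\kappa}/[4\kappa^2(j+1)(j+1+\nu)]$. Iterating $n$ times, we find for $x\le1$
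\[
|\langle v(x),\phi\rangle|\le\frac{C^{n+1}x^{2\kappa n}}{(n!)^2}\max_{|l|\le2n+1}\|\pa^l\phi\|_\infty.
\]
There are $\chi_n\in C_c^\infty(Z_{3/2}';[0,1])$, equal to $1$ on $Z_1'$, with $|\pa^l\chi_n|\le(Cn)^{|l|}$ for $|l|\le2n+1$ \cite[Theorem 1.4.2]{Hor}. Take $\phi=\chi_ne^{-i\xi\cdot(t,y)}$ with $|\xi|\le n$. The right-hand side is then at most $Cn(Cx^{2\kappa})^n$.

For small fixed $x>0$, the sequence $\chi_nv(x)$ is thus bounded in $L^2$, and its Fourier transforms tend to zero locally uniformly. So it tends weakly to zero, and $v(x)=0$ on $Z_1'$. In $\{x>0\}$, equation \eqref{model} is parabolic with analytic coefficients, so its solutions are analytic in $(x,y)$. Hence $v=0$ in $Z_1$, a contradiction.
\end{proof}

\begin{proposition}\label{flat}
Let $\Gamma'\Subset\Gamma_0$ and $j\ge1$. There is $C$ such that, for $0<\delta<1$,
\[
\|(r+\delta)^{-j}(|v|+|\nabla v|)\|_{(T/8,7T/8)\times(0,x_0)\times\Gamma'}\le C\big(\delta^{-C}\Ob+T^{-C}M\big).
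\]
\end{proposition}
\begin{proof}
Let $O_\delta$ be the $C_0\delta$-neighbourhood of $(T/8,7T/8)\times\Gamma'$ in $\R\times\Gamma$. It lies in $(0,T)\times\Gamma_0$ when $\delta\le cT$. Set $I(\delta)=\|v\|_{O_\delta\times\{x^\kappa<\delta\}}$.

Cover $O_\delta$ by at most $C\delta^{-C}$ cells $Z_1'$ centred in $O_\delta$, such that the corresponding cells $Z_3'$ have bounded overlap. These have diameter $O(\delta)$, so they lie in $O_{3\delta}$ if $C_0$ is large. We return to the original variables in Lemma \ref{cell}, square, and sum over the cells:
\[
I(\delta)\le C_1\eta\,I(3\delta)+C_\eta'\delta^{-C}\Ob.
\]
Here $C_1$ is independent of $\eta$. Choose $C_1\eta=3^{-j-2}$, decrease $c$ so that $c\le\delta_\eta$, and iterate up to the scale $cT$. By \eqref{basic},
\[
I(\delta)\le C(\delta/T)^{j+2}M+C\delta^{-C}\Ob.
\]
Lemma \ref{weighted} on each cell bounds $\|\nabla v\|_{O_\delta\times\{x^\kappa<\delta\}}$ by $C\delta^{-1}I(3\delta)$. Therefore
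\[
\||v|+|\nabla v|\|_{(T/8,7T/8)\times\{x^\kappa<\delta\}\times\Gamma'}\le CT^{-j-2}\delta^{j+1}M+C\delta^{-C}\Ob.
\]
For $\delta\gtrsim T$ this is also true, by \eqref{basic}. Apply it at the scales $3^i\delta\lesssim1$, $i\ge0$, multiply by $(3^i\delta)^{-j}$, and sum over $i$.
\end{proof}

\section{Null controllability in general domains}\label{s:pos}
\subsection{A Carleman estimate away from the boundary}
Choose $\zeta\in C_c^\infty((T/8,7T/8);[0,1])$ with $\zeta=1$ on $[T/4,3T/4]$ and $|\zeta'|\le C/T$. For a parameter $H\ge1$, set
\[
w=\zeta v,\qquad\theta(t)=-H(4t/T-2)^2,\qquad\Rem=T^{-1}e^{-H}M,\qquad[w]_U=\|e^\theta(|w|+|\nabla w|)\|_{(0,T)\times U}.
\]
By \eqref{basic}, $[w]_\Omega\le CM$ and $\|e^\theta\zeta'v\|_Q\le C\Rem$.

For $0\le\gamma'<1$, we say that $\tau$ is \emph{$\gamma'$-admissible} if
\begin{equation}\label{adm}
1/T\le c_0\tau^{\frac{1-\gamma'}{1+\gamma'}},\qquad H/T\le c_0\tau^{\frac2{1+\gamma'}}.
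\end{equation}
The constant $c_0>0$ is small and is chosen last in each proof. No constant depends on $H$ or $\tau$. An admissible $\tau$ is large, and
\begin{equation}\label{theta}
|\theta'|\le16c_0\tau^{\frac2{1+\gamma'}},\qquad|\theta''|\le32c_0^2\tau^{\frac3{1+\gamma'}}.
\end{equation}
Admissibility is preserved when $\tau$ increases, and it implies $0$-admissibility.

\begin{lemma}\label{carl}
Let $\varphi,\lambda,b$ be smooth functions on an open set $U\subset\Omega$ such that
\begin{gather}
\nabla^2\varphi+\lambda g\ge bg,\qquad(\nabla^2\varphi-\lambda g)(\nabla\varphi,\nabla\varphi)\ge b|\nabla\varphi|^2,\label{H1}\\
|\nabla\A\varphi|+|\nabla\lambda|\le\tfrac12b|\nabla\varphi|,\qquad\lambda^2\le\tfrac18b|\nabla\varphi|^2,\qquad b\ge1+16K^2,\qquad|\nabla\varphi|\ge1,\label{H2}\\
|\lambda\theta'|+|\theta''|\le\tfrac18b|\nabla\varphi|^2.\label{H3}
\end{gather}
Then, for all $\chi\in C_c^\infty(U)$ and with $C$ depending only on $K$,
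\begin{equation}\label{C}
\big\|b^{1/2}e^{\varphi+\theta}\big(|\nabla(\chi w)|+|\nabla\varphi||\chi w|\big)\big\|_Q\le C\big\|e^{\varphi+\theta}\big(|\nabla\chi|(|w|+|\nabla w|)+|w\A\chi|+|\chi\zeta'v|\big)\big\|_Q.
\end{equation}
\end{lemma}
The proof is in Appendix \ref{a:carl}. We apply the lemma with three weights. Below, $\epsilon=\gamma/2$ if $0<\gamma\le1$, and $\epsilon=1/2$ otherwise. We also fix $\chi_0\in C^\infty(\R;[0,1])$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{From the boundary to the interior}
\begin{proposition}\label{P1}
Let $\Gamma_1\Subset\Gamma_0$ be open; if $\Gamma_0=\Gamma$, we allow $\Gamma_1=\Gamma$. There is $\eta>0$ such that, with $U_1=\{r<\eta,\ y\in\Gamma_1\}$ and for all $0$-admissible $\tau$,
\[
[w]_{U_1}\le e^{C\tau}(\Ob+\Rem)+e^{-\tau}M.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1. The weight.} Take $\Gamma_1\Subset\Gamma'\Subset\Gamma_0$ and $\psi\in C^\infty(\Gamma;[0,1])$, with $\psi=0$ on $\Gamma_1$ and $\psi=1$ outside $\Gamma'$. On $U=\{r<r_0\}$, set
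\[
\Psi=r-r^{1+\epsilon}+\psi(y),\qquad\varphi=-k\log r-\tau\Psi=f(r)-\tau\psi.
\]
For small $r_0$, uniformly in $k,\tau\ge1$,
\[
-f'\ge\frac kr+\frac\tau2,\qquad f''=\frac k{r^2}+\epsilon(1+\epsilon)\tau r^{\epsilon-1},\qquad rf''+r^2|f'''|\le C|f'|.
\]
Lemma \ref{geom} gives $|\nabla\varphi|\le C_0|f'|$, $|\nabla r\cdot\nabla\varphi|\ge|f'|/2$, and
\[
\nabla^2\varphi=f''\,dr\otimes dr+\frac{\gamma|f'|}r(g-dr\otimes dr)+O\big(|f'|+\tau\gamma r^{\gamma-1}\big).
\]
The middle term is at least $-C|f'|g$. By the choice of $\epsilon$, the ratio $(|f'|+\tau\gamma r^{\gamma-1})/f''$ tends to zero with $r$, uniformly in $k$ and $\tau$. Put $b=f''/(16C_0^2)$ and $\lambda=2b$. We fix $r_0$ so small that $\nabla^2\varphi\ge f''dr\otimes dr-bg$, which implies \eqref{H1}.

By \eqref{chain} and Lemma \ref{geom}, $|\nabla\A\varphi|+|\nabla\lambda|\le C|f'|/r^2$, whereas $b|\nabla\varphi|\ge ck|f'|/r^2$. Also $b\le C|\nabla\varphi|^2/k$ and $b,|\nabla\varphi|\ge ck$. We fix $k$ so large that \eqref{H2} holds. Since $b,|\nabla\varphi|\ge c\tau$, condition \eqref{H3} follows from \eqref{theta}.

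\smallskip
\textbf{Step 2. The cutoff.} Let $\eta=r_0/10$, $\delta=e^{-2\eta\tau}$, and
\[
\chi=\chi_0\big(\Psi/(2\eta)\big)\big(1-\chi_0(r/\delta)\big).
\]
This function has compact support in $U\cap\{y\in\Gamma'\}$, and $|\nabla\chi|+|\A\chi|\le Cr^{-2}$. On the support of $\nabla\chi$ we have $r\ge\delta$, and either $r\le2\delta$ or $e^{-\tau\Psi}\le\delta$. In both cases
\[
e^\varphi(|\nabla\chi|+|\A\chi|)\le C\delta(r+\delta)^{-k-3}.
\]
Let $X$ be the left-hand side in Proposition \ref{flat}, with $j=k+3$. The right-hand side of \eqref{C} is at most $C(\delta X+\delta^{-k}\Rem)$. On $U_1\cap\{r>2\delta\}$ we have $\chi=1$ and $\varphi\ge-\eta\tau$. The rest of $U_1$ contributes at most $C\delta X$ to $[w]_{U_1}$. Since $1/T\le\tau$, we obtain
\[
[w]_{U_1}\le Ce^{\eta\tau}(\delta X+\delta^{-k}\Rem)\le e^{C\tau}(\Ob+\Rem)+C\tau^Ce^{-\eta\tau}M.
\]
It remains to replace $\tau$ by $2\tau/\eta$.
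\end{proof}

\subsection{Propagation in the interior}
\begin{proposition}\label{P2}
Let $\omega\subset\Omega$ be open and nonempty, and let $\mathcal K\subset\Omega$ be compact. For all $0$-admissible $\tau$,
\[
[w]_{\mathcal K}\le e^{C\tau}\big(\|e^\theta w\|_{(0,T)\times\omega}+\Rem\big)+e^{-\tau}M.
\]
\end{proposition}
\begin{proof}
Take balls $\omega_0\Subset\omega_1\Subset\omega$ and a smooth connected open set $\Omega'\Subset\Omega$ containing $\mathcal K\cup\overline{\omega_1}$. By \cite[Lemma 1.1]{FI96}, there is a smooth function $\psi$ on $\overline{\Omega'}$, positive in $\Omega'$, zero on $\pa\Omega'$, and without critical points outside $\omega_0$. On $U=\Omega'\setminus\overline{\omega_0}$, let
\[
\varphi=\tau e^{k\psi},\qquad b=k^{3/2}\varphi,\qquad\lambda=2b.
\]
Since $\nabla^2\varphi=\varphi(k^2d\psi\otimes d\psi+k\nabla^2\psi)$, condition \eqref{H1} holds for a large fixed $k$. As $b\asymp|\nabla\varphi|\asymp\tau$, conditions \eqref{H2} and \eqref{H3} hold when $c_0$ is small.

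Let $2\eta=\min_{\mathcal K}\psi$, and take $\chi\in C_c^\infty(U)$ equal to $1$ on $\{\psi\ge\eta\}\setminus\omega_1$. Then \eqref{C} gives
\[
[w]_{\mathcal K}\le e^{C\tau}([w]_{\omega_1}+\Rem)+Ce^{-c\tau}M.
\]
Identity \eqref{energy} for $w$, with $\phi$ equal to $e^\theta$ times a cutoff, gives $[w]_{\omega_1}\le C\tau(\|e^\theta w\|_{(0,T)\times\omega}+\Rem)$. We conclude by replacing $\tau$ with a fixed multiple of it.
\end{proof}

\subsection{Dissipation in the boundary layer}
This is the only step that requires $\alpha+\beta<2$.

\begin{proposition}\label{P3}
Let $\gamma<1$. There is a compact set $\mathcal K\subset\Omega$ such that, for all $\gamma$-admissible $\tau$,
\[
[w]_\Omega\le e^{C\tau}([w]_{\mathcal K}+\Rem).
\]
\end{proposition}
\begin{proof}
We choose constants $r_0$, $k$, $\Lambda$ and $c_0$ in this order.

\smallskip
\textbf{Step 1. The weight.} Define $\ell$ by $\tau\ell^{1+\gamma}=k$. On $U=\{\ell/2<r<r_0\}$ let $\varphi=f(r)$, where
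\[
f(2\ell)=0,\qquad f'(r)=\tau r^\gamma\exp\Big(\frac{r^\epsilon-(\ell/r)^\epsilon}\epsilon\Big)\asymp\tau r^\gamma.
\]
Then $f''=(\gamma+\varpi)f'/r$, with $\varpi=r^\epsilon+(\ell/r)^\epsilon\le3$. By Lemma \ref{geom},
\[
\nabla^2\varphi=\frac{f'}r\big[(2\gamma+\varpi)\,dr\otimes dr-\gamma g+O(r)\big].
\]
Set
\[
\lambda=\Big(\gamma+\frac\varpi2\Big)\frac{f'}r,\qquad b=\frac{\varpi f'}{4r}.
\]
Both inequalities in \eqref{H1} hold with $(\varpi/2-Cr)f'/r$ in place of $b$. As $\varpi\ge r^\epsilon$, they hold with $b$ once $r_0$ is small.

Next, $|\nabla\A\varphi|+|\nabla\lambda|\le Cf'/r^2$ and $\lambda\le Cf'/r$. On the other hand $\varpi rf'\ge c(\ell/r)^\epsilon\tau r^{1+\gamma}\ge ck$, whence
\begin{equation}\label{big}
b\ge ck/r^2,\qquad|\nabla\varphi|\asymp f'\ge ck/r.
\end{equation}
So \eqref{H2} holds for a large fixed $k$.

If $\gamma>0$, then $\varpi r^{2\gamma}\ge c\ell^{2\gamma}$, because $\epsilon\le2\gamma$. If $\gamma=0$, then $\lambda=2b$. In both cases, using also $\varpi\ge r$,
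\[
\frac{b|\nabla\varphi|^2}\lambda\ge c\tau^2\ell^{2\gamma}\ge c\tau^{\frac2{1+\gamma}},\qquad b|\nabla\varphi|^2\ge c\tau^3\ell^{3\gamma}\ge c\tau^{\frac3{1+\gamma}}.
\]
Thus \eqref{H3} follows from \eqref{theta}.

\smallskip
\textbf{Step 2. The layer.} Let $\rho=\Lambda\ell$ with $\Lambda\ge4$, and $Y=\|e^\theta w\|_{(0,T)\times\{\rho<r<2\rho\}}$. Apply \eqref{energy} to $w$, with $\phi=e^\theta\chi_0(r/\rho)$, and integrate in time:
\[
\|\nabla(\phi w)\|_Q^2\le C\rho^{-2}Y^2+\sup|\theta'|\,\|\phi w\|_Q^2+C\|\phi w\|_Q\big(\|\phi w\|_Q+\|\nabla(\phi w)\|_Q+\rho^{-1}Y+\Rem\big).
\]
By Lemma \ref{hardy}, $\|\phi w\|_Q\le C\rho\|\nabla(\phi w)\|_Q$. By \eqref{theta}, $\rho^2|\theta'|\le16c_0\Lambda^2k^2$. If $c_0$ is small in terms of $\Lambda$ and $k$, then $\rho$ is small as well, and we may absorb the terms containing $\phi w$. This yields
\begin{equation}\label{layer}
\|e^\theta(|w|+\rho|\nabla w|)\|_{(0,T)\times\{r<\rho\}}\le C(Y+\Rem),
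\end{equation}
with $C$ independent of $\Lambda$.

\smallskip
\textbf{Step 3. Gluing.} Let $\chi=(1-\chi_0(r/\ell))\chi_0(3r/r_0)$ and $\mathcal K=\{r\ge r_0/3\}$. Denote by $X$ the left-hand side of \eqref{C}. On $\{\ell\le r\le2\ell\}$ we have $\varphi\le0$, $|\nabla\chi|\le C/\ell$ and $|\A\chi|\le C/\ell^2$. Everywhere $\varphi\le C\tau$. Hence \eqref{C} and \eqref{layer} give
\[
X\le C\ell^{-2}Y+e^{C\tau}([w]_{\mathcal K}+\Rem).
\]
On $\{\rho<r<2\rho\}$ we have $\chi=1$ and $\varphi\ge c\tau\ell^\gamma(\rho-2\ell)\ge c\Lambda$. With \eqref{big}, this gives
\[
X\ge c\Lambda^{-2}e^{c\Lambda}\ell^{-2}Y.
\]
The constants in the last two displays do not depend on $\Lambda$. For a large fixed $\Lambda$ we deduce $X+Y\le e^{C\tau}([w]_{\mathcal K}+\Rem)$. Finally, $X$ bounds $[w]_{\{2\ell<r<r_0/3\}}$, and \eqref{layer} covers $\{r\le2\ell\}$.
\end{proof}

\subsection{Proof of the main controllability result}
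\begin{proof}[Proof of Theorem \ref{main}]
Set $\gamma'=\gamma$ in case 1 and $\gamma'=0$ in case 2, and let $k'=(1+\gamma')/(1-\gamma')$. When $E=\omega$, let $\Ob$ stand for $\|v\|_{(0,T)\times\omega}$.

\smallskip
\textbf{Step 1. An estimate with a small remainder.} We claim that, for $\gamma'$-admissible $\tau$,
\begin{equation}\label{comb}
[w]_\Omega\le e^{C_1\tau}(\Ob+\Rem)+e^{-2\tau}M,
\end{equation}
with $C_1$ independent of $H$. In case 1, start from Proposition \ref{P3}. Estimate $[w]_{\mathcal K}$ by Proposition \ref{P2}, with $\tau$ replaced by a large fixed multiple. This proves \eqref{comb} if $E=\omega$. If $E=\Gamma_0$, take $\omega=U_1$ and then use Proposition \ref{P1}, with a still larger multiple of $\tau$. In case 2, take $\Gamma_1=\Gamma$. Then $\mathcal K=\Omega\setminus U_1$ is compact, and Propositions \ref{P1} and \ref{P2} suffice.

Now choose $H=(C_1+3)\tau$. Condition \eqref{adm} reduces to $\tau\ge CT^{-k'}$. We have $\theta\ge-1$ and $\zeta=1$ on an interval of length $T/(2\sqrt H)$, so \eqref{basic} gives $\|v(T)\|^2\le C\sqrt H\,T^{-1}[w]_\Omega^2$. Consequently there is $C_2$ such that
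\begin{equation}\label{interp}
\|v(T)\|^2\le e^{C_2\tau}\Ob^2+e^{-\tau}\|v(0)\|^2\qquad\text{for }0<T\le1,\quad\tau\ge C_2T^{-k'}.
\end{equation}
The class of $K$-solutions is stable under restriction and translation in time, so \eqref{interp} applies on every subinterval.

\smallskip
\textbf{Step 2. Time splitting.} Put $\tau_j=(1+1/C_2)^j\tau_0$ and $T_j=(C_2/\tau_j)^{1/k'}$. Choose $\tau_0$ so that $\sum_{j\ge0}T_j=T$; then $\tau_0=CT^{-k'}$. Let $t_0=T$ and $t_{j+1}=t_j-T_j$. Denote by $\Ob_j$ the norm of the observation on $(t_{j+1},t_j)$. By \eqref{interp},
\[
e^{-C_2\tau_j}\|v(t_j)\|^2-e^{-C_2\tau_{j+1}}\|v(t_{j+1})\|^2\le\Ob_j^2.
\]
The spaces $H^1_0((t_{j+1},t_j)\times\Gamma_0)$ are mutually orthogonal, so $\sum_j\Ob_j^2\le\Ob^2$. The same is clear for $E=\omega$. Summing over $j$, we get
\[
\|v(T)\|\le\exp(CT^{-k'})\,\Ob.
\]
For $v(t)=\sigma(T-t)$ this is \eqref{obs}, with the required constant. If $T>1$, we apply it to the restriction of $\sigma$ to $(0,1)$.
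\end{proof}

\section{Optimality of the threshold and of the cost}\label{s:neg}
We work under the assumptions of Theorem \ref{neg}, in the given chart, with $y_0=0$. We absorb the density of $dS$ into $J$ and set $d\mu_0=x^{p-\alpha}dx\,dy$. Let $W_\rho=\{0<x<\rho,\ |y|_\infty<\rho\}$, where $\rho$ is small and $\overline{W_\rho}\cap\overline E=\emptyset$. The states that can be reached from zero turn out to be analytic in $y_1$, uniformly up to the boundary.

\begin{lemma}\label{analytic}
If $u\in\mathcal W$, $u(0)=0$ and $Pu=0$ in $(0,T)\times W_\rho$, then
\[
\|\pa_{y_1}^nu(T)\|_{L^2(W_{\rho/2})}\le(Cn)^n\|\nabla u\|_Q,\qquad n\ge1,
\]
with $C$ independent of $n$ and $T$.
\end{lemma}
\begin{proof}
We use the method of nested domains of \cite{MN57}. Let $X=(x^{\alpha/2}\pa_x,x^{\beta/2}\pa_y)$, $\mathsf A=\operatorname{diag}(a,G)$ and $\mathsf b=-\mathsf AX\log J$. Testing the equation with $\phi/J$, for $\phi\in\mathcal V$ supported in $W_\rho$, gives
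\[
\int\big(\pa_tu\,\phi+\mathsf AXu\cdot X\phi+(\mathsf b\cdot Xu)\phi\big)d\mu_0=0,
\]
where the products are Euclidean. The operator $X$ commutes with $\pa_{y_1}$, and $|\pa_{y_1}^j(\mathsf A,\mathsf b)|\le C^jj!$ for $j\ge1$. So, for $1\le k\le n$, the function $u_k=\pa_{y_1}^ku$ satisfies the same identity with a right-hand side $\int(R_1\cdot X\phi+R_2\phi)\,d\mu_0$, where
\[
|R_1|+|R_2|\le\sum_{j<k}(Cn)^{k-j}|Xu_j|.
\]
Let $W^k=W_{\rho(1-k/2n)}$. Take a cutoff $\chi$ equal to $1$ on $W^k$ and supported in $W^{k-1}$, with first derivatives $O(n)$ and with $\pa_x\chi=0$ for $x<\rho/2$. Then $|X\chi|\le Cnx^{\beta/2}$, so that
\[
|u_kX\chi|\le Cn|Xu_{k-1}|.
\]
We test with $\phi=\chi^2u_k$ and integrate in time. By Lemma \ref{hardy}, $\|\chi u_k\|\le C\rho^\kappa\|X(\chi u_k)\|$ with $C$ independent of $\rho$, so the term containing $\mathsf b$ is absorbed when $\rho$ is small. With $N_k=\|Xu_k\|_{(0,T)\times W^k}$, we obtain
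\[
\|u_k(T)\|_{L^2(W^k)}+N_k\le\sum_{j<k}(Cn)^{k-j}N_j.
\]
The computation is justified by induction on $k$, replacing the last derivative by a difference quotient. By induction again, the left-hand side is at most $(2Cn)^kN_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
\textbf{Step 1. Oscillating data that decay slowly.} Fix a small $\rho'<\rho/2$. Let $\phi_1\ne0$ be a combination of $\sin(j\pi y_1/\rho')$, $1\le j\le n+1$, that is orthogonal on $(0,\rho')$ to the polynomials of degree less than $n$. Extend it by zero. Fix nonzero functions $\phi_0\in C_c^\infty(0,1/2)$ and $\phi_2\in C_c^\infty((-\rho/2,\rho/2)^{N-2})$, with $\phi_2=1$ if $N=2$. Set
\[
\phi=c_nJ^{-1}\phi_0(x/x_n)\,\phi_1(y_1)\,\phi_2(y_2,\dots,y_{N-1}),\qquad x_n=\rho\,n^{-\frac1{\kappa(1+\gamma)}},
\]
where $c_n$ is such that $\|\phi\|=1$. This function is Lipschitz and has compact support in $W_{\rho/2}$. Moreover
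\[
\|\nabla\phi\|^2\le C(x_n^{-2\kappa}+n^2x_n^\beta)\le Cn^{\frac2{1+\gamma}}.
\]
For $v(t)=e^{t\A}\phi$, the spectral theorem and Jensen's inequality give $\|v(T)\|\ge\exp(-CTn^{2/(1+\gamma)})$.

\smallskip
\textbf{Step 2. The observation is small.} Let $h\in L^2(Q)$ vanish in $(0,T)\times W_\rho$, and let $u\in\mathcal W$ solve $Pu=h$, $u(0)=0$. By Taylor's formula, a function $f$ lies within $\rho'^n\|f^{(n)}\|_{L^2}/n!$ of the polynomials of degree less than $n$ in $L^2(0,\rho')$. With Lemma \ref{analytic}, this gives
\[
\Big|\iint_Qh(t)v(T-t)\,d\mu\,dt\Big|=\Big|\int_\Omega u(T)\phi\,d\mu\Big|\le C\frac{(C\rho'n)^n}{n!}\|\nabla u\|_Q\le Ce^{CT}e^{-n}\|h\|_Q,
\]
provided $\rho'$ was chosen small. Hence $\|v\|_{(0,T)\times(\Omega\setminus W_\rho)}\le Ce^{CT-n}$.

If $E\subset\Omega$, this bounds the observation. If $E\subset\Gamma$, apply Lemma \ref{weighted} with time-independent cutoffs that equal $1$ near $\overline E$ and vanish on $W_\rho$. Lemma \ref{trace} then gives $\|\Tr v\|_{H^{-1}((0,T)\times E)}\le Ce^{CT-n}$.

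\smallskip
\textbf{Step 3. Conclusion.} By \eqref{obs}, for all $T>0$ and $n\ge1$,
\[
\Cost(E,T)\ge c\exp\big(n-CTn^{\frac2{1+\gamma}}\big).
\]
If $\gamma>1$, or if $\gamma=1$ and $CT<1$, let $n\to\infty$. If $\gamma<1$, take $n=\lfloor(2CT)^{-k_*}\rfloor$.
\end{proof}

\section{Further results, remarks and open problems}\label{s:further}
\subsection{Semilinear equations}
\begin{corollary}
Let $\alpha+\beta<2$ or $\Gamma_0=\Gamma$. Let $f(u)=uf_0(u)$, with $f_0:\R\to\R$ bounded and continuous. For all $T>0$ and $u_0\in L^2(\Omega)$, there are $q\in H^1_0((0,T)\times\Gamma_0)$ and a solution of $\pa_tu=\A u+f(u)$, \eqref{bc}, with $u(0)=u_0$ and $u(T)=0$.
\end{corollary}
Here a solution means one of the linear problem with $V=f_0(u)$.
\begin{proof}
Let $\mathcal X=L^2(Q,t(T-t)r^{2s+1}dt\,d\mu)$, and let $C_T$ be the cost bound of Theorem \ref{main} for $K=\sup|f_0|$. For $\bar u\in\mathcal X$, let $S(\bar u)$ be the set of solutions with $V=f_0(\bar u)$, $\|q\|_{H^1}\le C_T\|u_0\|$ and $u(T)=0$. These sets are nonempty and convex. Their union is bounded in $r^{-s}L^2(Q)$ and, by interior regularity, in $H^1_{\rm loc}(Q)$. So it is relatively compact in $\mathcal X$.

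To see that the graph of $S$ is closed, let $\bar u_i\to\bar u$ and $S(\bar u_i)\ni u_i\to u$. Along a subsequence, $V_i=f_0(\bar u_i)\to V=f_0(\bar u)$ almost everywhere, $q_i\rightharpoonup q$, and $r^su_i\rightharpoonup r^su$ in $L^2(Q)$. The solution $\sigma$ of \eqref{adj} for $V$ also solves \eqref{adj} for $V_i$, with the source $F+(V-V_i)\sigma$. By Lemma \ref{weighted} and dominated convergence, this source tends to $F$ in $r^sL^2(Q)$. Passing to the limit in \eqref{transp} gives $u\in S(\bar u)$. Kakutani's theorem provides a fixed point.
\end{proof}

\subsection{Large times in the critical case}
When $\alpha+\beta=2$, controllability can fail at all times. We adapt the use of Runge's theorem in \cite{Koe17}. Let $\Omega$ be the unit ball, $\A=\dv((1-|z|^2)\nabla\,\cdot\,)$ in Euclidean notation, and $\overline{\Gamma_0}\ne\Gamma$. Here $p=1$, and logarithmic cutoffs show that polynomials belong to $\mathcal V$. For every harmonic polynomial $Y$, the function $v=Y(e^{-2t}z)$ solves $Pv=0$.

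Its observation involves only the values of $Y$ on $\mathcal K=\{e^{-2t}y:0\le t\le T,\ y\in\overline{\Gamma_0}\}$. Let $\mathcal K'=\{|z|\le e^{-2T}/2\}$. The complement of $\mathcal K\cup\mathcal K'$ is connected. By the Runge--Walsh theorem, there are harmonic polynomials tending uniformly to $0$ on $\mathcal K$ and to $1$ on $\mathcal K'$. This contradicts \eqref{obs} for every $T$.

\subsection{An obstruction without analyticity}
For strong degeneracy, a count of dimensions can replace analyticity. Arguments of this kind are familiar in inverse problems \cite{KRS21}.

\begin{proposition}\label{count}
Let $B=0$, let $V\in L^\infty(\Omega)$ be independent of time, and let $\gamma>\frac{N+1}{N-1}$; for $\beta=\alpha$ this means $\alpha>1+\frac1N$. Then the system is not null controllable from any $\omega\Subset\Omega$ at any time.
\end{proposition}
\begin{proof}
Let $L=-\A-V+K\ge0$, and let $E_\Lambda$ be its spectral subspace for $[0,\Lambda]$. Consider bump functions with disjoint supports in spatial cells \eqref{scale} of scale $\delta=C\Lambda^{-1/2}$. By the min-max principle, $\dim E_\Lambda\ge c\Lambda^{(N-1)(1+\gamma)/2}$, and this exponent exceeds $N$.

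Let $L'$ be the Dirichlet realization of the same operator in a smooth domain $\Omega'$ with $\omega\Subset\Omega'\Subset\Omega$. Set
\[
k=\lceil\Lambda\log^3\Lambda\rceil,\qquad n=\lceil\Lambda\log\Lambda\rceil,\qquad f(\xi)=\Big(\frac{\sin(\varepsilon\xi/k)}{\varepsilon\xi/k}\Big)^k.
\]
The function $f$ is even and of exponential type $\varepsilon$. For small fixed $\varepsilon$, finite speed of propagation gives $f(\sqrt L)\phi=f(\sqrt{L'})(\phi|_{\Omega'})$ on $\omega$, for every $\phi$.

The operator $L'$ has $O(k^N)$ eigenvalues below $(ek/\varepsilon)^2$. For large $\Lambda$, there is thus a unit vector $\phi\in E_\Lambda$ whose restriction is orthogonal to the corresponding eigenfunctions. Put $v_0=f(\sqrt L)\phi$. Since $f\ge1/2$ on $[0,\sqrt\Lambda]$, we have $\|e^{-TL}v_0\|\ge e^{-T\Lambda}/2$. On the other hand, $\|L^jv_0\|_{L^2(\omega)}\le(ek/\varepsilon)^{2j}e^{-k}$ for $2j\le k$. Taylor's formula gives, for $t\le T$ and large $\Lambda$,
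\[
\|e^{-tL}v_0\|_{L^2(\omega)}\le e^T(ek/\varepsilon)^{2n}e^{-k}+\frac{(T\Lambda)^n}{n!}\le2e^{-n}.
\]
As $n/\Lambda\to\infty$, this contradicts \eqref{obs}.
\end{proof}

\begin{ques}
Let $1\le\gamma\le\frac{N+1}{N-1}$. Can smooth, non-analytic, time-independent coefficients make the system null controllable at all times from some $\omega\Subset\Omega$?
\end{ques}

\subsection{More general degenerate coefficients}
The inequality $\alpha+\beta<2$ says that $(x^\alpha x^\beta)^{-1/2}$ is integrable at $0$.

\begin{ques}
Replace $x^\alpha$ and $x^\beta$ in \eqref{struct} by increasing profiles $a_1(x)$ and $a_2(x)$. Is $\int_0(a_1a_2)^{-1/2}dx<\infty$ the exact condition for null controllability from arbitrary open sets?
\end{ques}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{geom}}\label{a:geom}
Let $E_1,\dots,E_{N-1}$ be local tangential vector fields, smooth up to $x=0$ and orthonormal for $G^{-1}$. Then $e_0=x^{\alpha/2}a^{1/2}\pa_x$ and $e_i=x^{\beta/2}E_i$ form an orthonormal frame for $g$. Since $x=O(r)$, we have, for $i,j\ge1$,
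\[
[e_0,e_i]=\frac\gamma re_i+O(1),\qquad[e_i,e_j]=O(1).
\]
Koszul's formula gives
\[
\nabla_{e_i}e_j=\frac\gamma r\delta_{ij}e_0+O(1),\qquad\nabla_{e_0}e_i=O(1),\qquad\nabla_{e_0}e_0=O(1).
\]
Write $\mathsf s$ for any function that is smooth up to $x=0$. Then $|\nabla\mathsf s|\le C$ and $|\nabla(x^l\mathsf s)|\le Cx^l/r$. We have
\[
e_0r=(a/a(0,y))^{1/2}=1+x\mathsf s,\qquad e_ir=x^{\kappa+\beta/2}\mathsf s,\qquad e_0\psi=0,\qquad e_i\psi=x^{\beta/2}\mathsf s.
\]
This proves the first order statements. It also shows that all second derivatives of $r$ along the frame are bounded, that $e_ie_j\psi=O(1)$, and that $e_0e_i\psi=O(1+\gamma r^{\gamma-1})$. The Hessians follow from $\nabla^2f(e,e')=ee'f-(\nabla_ee')f$. Finally, $\A r=x^{-\kappa}\mathsf s+x^{\kappa+\beta}\mathsf s$ and $\A\psi=x^\beta\mathsf s$, which gives the remaining bounds.\qed

\subsection{Proof of Lemma \ref{carl}}\label{a:carl}
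By interior regularity, $\chi w\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$, with compact support. The integrations by parts below are therefore justified. Put $\phi=e^{\varphi+\theta}\chi w$. Then $-e^{\varphi+\theta}P(\chi w)=S_1+S_2$, where
\[
S_1=\A\phi+(|\nabla\varphi|^2+\theta')\phi,\qquad S_2=-\pa_t\phi-2\nabla\varphi\cdot\nabla\phi-(\A\varphi)\phi.
\]
We integrate by parts with respect to $dt\,d\mu$, using
\[
\nabla\phi\cdot\nabla(\nabla\varphi\cdot\nabla\phi)=\nabla^2\varphi(\nabla\phi,\nabla\phi)+\tfrac12\nabla\varphi\cdot\nabla|\nabla\phi|^2.
\]
This gives
\begin{align*}
\iint S_1S_2&=\iint2\nabla^2\varphi(\nabla\phi,\nabla\phi)+2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\phi^2+\phi\nabla\A\varphi\cdot\nabla\phi+\tfrac12\theta''\phi^2,\\
-\iint S_1\lambda\phi&=\iint\lambda|\nabla\phi|^2+\phi\nabla\lambda\cdot\nabla\phi-\lambda(|\nabla\varphi|^2+\theta')\phi^2.
\end{align*}
Since $(S_1+S_2)^2\ge2S_1S_2-4S_1\lambda\phi-4\lambda^2\phi^2$, it follows that
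\begin{align*}
\tfrac14\|S_1+S_2\|_Q^2\ge{}&\iint(\nabla^2\varphi+\lambda g)(\nabla\phi,\nabla\phi)+(\nabla^2\varphi-\lambda g)(\nabla\varphi,\nabla\varphi)\phi^2\\
&+\iint\phi\nabla(\tfrac12\A\varphi+\lambda)\cdot\nabla\phi+(\tfrac14\theta''-\lambda\theta'-\lambda^2)\phi^2.
\end{align*}
Let $I=\iint b(|\nabla\phi|^2+|\nabla\varphi|^2\phi^2)$. The first line is at least $I$, by \eqref{H1}. The second is at least $-I/2$, by \eqref{H2} and \eqref{H3}. Returning to $\chi w$, we obtain
\[
\iint be^{2(\varphi+\theta)}\big(|\nabla(\chi w)|^2+|\nabla\varphi|^2|\chi w|^2\big)\le3I\le2\iint e^{2(\varphi+\theta)}|P(\chi w)|^2.
\]
Finally,
\[
|P(\chi w)|\le K\big(|\chi w|+|\nabla(\chi w)|\big)+(K+2)|\nabla\chi|(|w|+|\nabla w|)+|w\A\chi|+|\chi\zeta'v|.
\]
The first term is absorbed because $b\ge16K^2$ and $|\nabla\varphi|\ge1$. This proves \eqref{C}.\qed

\end{document}
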